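# Minimal Siegel modular threefolds with a Calabi–Yau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the moduli space $\mathcal A_t^*$ of Kummer surfaces of $(1,t)$-polarized abelian surfaces is birational to a Calabi–Yau threefold for nine values of $t$, beginning with $t=167$. The same holds for the Fricke quotient $\mathcal A_{2N}^+$ for nine values of $N$, beginning with $N=61$. Consequently the weight 3 paramodular newforms of these levels $N$ which are not lifts occur in the cohomology of Calabi–Yau threefolds over $\mathbb Q$. The proof shows that the leading Fourier–Jacobi coefficient of every pluricanonical form is a power of one theta block.

## Introduction

Let $\mathcal A_t=\Gamma_t\backslash\mathbb H_2$ be the moduli space of $(1,t)$-polarized abelian surfaces. Gritsenko and Hulek [GH1] gave a modular meaning to two of its finite quotients. The quotient $\mathcal A_t^+$ by duality parametrizes $K3$ surfaces polarized by $\langle2t\rangle\oplus2E_8(-1)$. The minimal Siegel modular threefold $\mathcal A_t^*$ parametrizes Kummer surfaces. Lifts of Jacobi forms give no 3-forms on either space, and their Kodaira dimension was left open.

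Later, $\mathcal A_t^*$ was shown to be uniruled for $t=21$ [GH3] and $t=13$ [Ba]. The first canonical forms, on $\mathcal A_{122}^+$ and $\mathcal A_{167}^*$, are due to Gritsenko, Poor and Yuen [GPY]. Gritsenko and Wang [GW] found an infinite series of them, and Ibukiyama [I] computed the geometric genus for prime $t$. These results bound the plurigenera from below. Here we bound them from above.

By a *Calabi–Yau threefold* we mean a projective threefold $Y$ with at most terminal singularities, $K_Y\sim0$ and $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$. Our main result, Theorem 3.1, is that the following spaces have such a model:

$$\mathcal A_t^*,\qquad t=167,\ 173,\ 197,\ 213,\ 223,\ 239,\ 271,\ 277,\ 281,\tag{A}$$

$$\mathcal A_{2N}^+,\qquad N=61,\ 69,\ 73,\ 76,\ 79,\ 82,\ 85,\ 87,\ 89.\tag{B}$$

For earlier Siegel threefolds with a Calabi–Yau model, of small level, see [GH2] and [FS].

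The numbers in (B) are the smallest levels at which the tables [RT], [ALRTV] record a weight 3 paramodular form that is not a lift. Golyshev and van Straten [GoS] and Gegelia and van Straten [GeS] asked which such forms come from Calabi–Yau threefolds, and found many conjectural matches. For level 79 a residual form of the match is known [DT]. Proofs by the Faltings–Serre method have been announced in a few cases, of which 61 is the only one in our lists (see [GeS]). Corollary 3.2 gives a realization at all the levels in (A) and (B), and the Calabi–Yau threefold is the moduli space itself.

In § 1 we derive linear inequalities for the exponents in the Fourier expansion of a pluricanonical form. They come from the boundary, as in Tai's criterion [AMRT], from the branch divisor, as in [GHS], and from restriction to modular curves, a technique of Poor and Yuen [PY].

In § 2 we divide the leading Fourier–Jacobi coefficient by a power of a theta block and apply the valence formula along torsion sections. Restriction to these sections goes back to [EZ], and we use the order function of [GSZ]. For other bounds on vanishing orders of Jacobi forms see [LW].

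In § 3 we solve the resulting inequalities. The decisive one comes from the points of order 13.

## § 1. The Fourier expansion of a pluricanonical form

We use the paramodular group in the form

$$\Gamma_t=\begin{pmatrix}*&t*&*&*\\ *&*&*&*/t\\ *&t*&*&*\\ t*&t*&t*&*\end{pmatrix}\cap\operatorname{Sp}_4(\mathbb Q),\qquad *\in\mathbb Z.$$

For $d\|t$, the maps $Z\mapsto UZ\,{}^tU$ with

$$U=\frac1{\sqrt d}\begin{pmatrix}d*&t*\\ *&d*\end{pmatrix},\qquad\det U=\pm1,\tag{1.1}$$

belong to one coset $\Gamma_tV_d$. The union of these cosets is $\Gamma_t^*$, and $\Gamma_t^+=\Gamma_t\cup\Gamma_tV_t$. The quotients of $\mathbb H_2$ by these groups are $\mathcal A_t^*$ and $\mathcal A_t^+$. They coincide for prime $t$.

Write $(c,a,b)$ for the matrix $\left(\begin{smallmatrix}c&a\\a&b/t\end{smallmatrix}\right)$. The translations in $\Gamma_t$ then form the lattice $M=\mathbb Z^3$. It carries the forms

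$$Q(y)=cb-ta^2,\qquad(y,y')=cb'+bc'-2taa'.$$

Let $C$ be the cone of positive definite matrices. We write $Z=(\tau,z,\omega)$ and $\mathbf e(x)=e^{2\pi ix}$.

**Definition.** A function $F\ne0$ on $\mathbb H_2$ is *$\mu$-canonical* if $F\,(d\tau\wedge dz\wedge d\omega)^\mu$ is the pull-back of a section of $\mu K_X$, where $X$ is a smooth projective model of $\mathcal A_t^+$.

Such an $F$ is a holomorphic modular form of weight $3\mu$ for $\Gamma_t^+$. It vanishes to order at least $\mu$ on the mirror of every reflection in $\Gamma_t^+$, because the quotient map ramifies there. We fix $F$ and write

$$F(Z)=\sum_{T\in\mathbb Z^3}A(T)\,\mathbf e(\langle T,Z\rangle),$$

where $\langle\ ,\ \rangle$ is the standard pairing of coordinate vectors. For $0\ne y\in M\cap\overline C$ put

$$f(y)=\min\{\langle T,y\rangle\mid A(T)\ne0\},$$

and let $S_y$ be the set of exponents attaining the minimum. Put $y_\infty=(0,0,1)$ and $m=f(y_\infty)$.

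**Lemma 1.1.** *Let $0\ne x\in M\cap\overline C$.*

1. *$f(x)\ge\mu$. In particular $m\ge\mu$.*
2. *If $y\in M$, $Q(y)=-1$ and $(x,y)>0$, then $\langle T,y\rangle\ge\mu$ for all $T\in S_x$.*

*Proof.* 1. We may take $x$ primitive and complete it to a basis of $M$. The dual characters $u_1,u_2,u_3$ embed $\mathbb H_2/M$ in $\mathbb C\times(\mathbb C^*)^2$. The interior of the closure of the image meets $\{u_1=0\}$. Modular forms extend there by Koecher's principle, so the map to $X$ extends meromorphically. Hence

$$F\cdot\Big(\frac{du_1\wedge du_2\wedge du_3}{u_1u_2u_3}\Big)^\mu$$

is holomorphic, and $u_1^\mu$ divides $F$.

2. For $y=(c,a,b)$, the reflection $\sigma Z=Z+(Z,y)y$ is given by $U=t^{-1/2}\left(\begin{smallmatrix}ta&-tc\\b&-ta\end{smallmatrix}\right)$. It therefore belongs to $\Gamma_t^+$.

Define $\ell\in\mathbb Z^3$ by $\langle\ell,Z\rangle=(Z,y)$, and put $k=\langle T,y\rangle$. Since $\langle\ell,x\rangle>0$, we have $A(T+j\ell)=0$ for $j<0$. The reflection exchanges $T+j\ell$ and $T+(k-j)\ell$. Thus $P(X)=\sum_jA(T+j\ell)X^j$ is a non-zero polynomial of degree $k$.

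Every hyperplane $(Z,y)=j$ with $j\in\mathbb Z$ is the mirror of $Z\mapsto\sigma Z-jy$. Hence $F=(1-\mathbf e((Z,y)))^\mu F_1$ with $F_1$ holomorphic and periodic. The coefficients of $F_1$ on $T+\mathbb Z\ell$ form a Laurent series which converges near $|X|=1$, because $y^\perp$ meets $C$. So $(1-X)^\mu$ divides $P$, and $k\ge\mu$. ∎

For most of our levels Lemma 1.1 suffices. The rest of this section is needed only for $t=158,239,281$.

For $y\in M\cap C$ the set $S_y$ is finite. Let $J(y)$ be the multiplicity at $W=0$ of

$$R_y(W)=\sum_{T\in S_y}A(T)\,\mathbf e(\langle T,W\rangle).$$

Since $R_y(W+sy)=\mathbf e(f(y)s)R_y(W)$, this multiplicity can be computed on any complement of $\mathbb Cy$.

**Lemma 1.2.** *If $Q(y)=2$, $3$ or $7$, then respectively*

$$J(y)\ge4f(y)-\mu,\qquad J(y)\ge3f(y)-\mu,\qquad J(y)\ge\tfrac32\big(f(y)-\mu\big).$$

*Proof.* Put $D=Q(y)$. For $s\in\mathbb H_1$, expand $F(sy+W)$ in powers of $W\in y^\perp\otimes\mathbb C$. Let $J$ be the lowest degree that occurs, and let $g(s)\not\equiv0$ be a coefficient in that degree. Then $J(y)\ge J$, and $g$ has order at least $f(y)$ at infinity.

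For $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\D\kappa&\delta\end{smallmatrix}\right)\in\Gamma_0(D)$, the matrix $\left(\begin{smallmatrix}\alpha1_2&\beta y\\D\kappa y^{-1}&\delta1_2\end{smallmatrix}\right)$ lies in $\Gamma_t$. It acts by

$$sy+W\mapsto\gamma(s)y+\gamma'(s)W+O(W^2),$$

with automorphy factor $(D\kappa s+\delta)^2+O(W)$. Hence $g$ has weight $2(3\mu+J)$ for $\Gamma_0(D)$.

The involution $Z\mapsto-Z/Q(Z)$ belongs to $\Gamma_tV_t$. With $w(s)=-1/Ds$, it acts by

$$sy+W\mapsto w(s)y-w'(s)W+O(W^2).$$

So $g$ is an eigenform of $w$, and has order at least $f(y)$ at both cusps.

Suppose $s_0$ is fixed by an involution in $\Gamma_0(D)w$. By the two formulas, the corresponding element of $\Gamma_t^+$ acts on the tangent space at $s_0y$ by $-1$ on $y$ and by $+1$ on $y^\perp$. It is therefore a reflection whose mirror is transversal to the curve $W=0$. The $\mu$-th power of a local equation of this mirror divides $F$. Taking terms of lowest degree in $W$ gives $\operatorname{ord}_{s_0}g\ge\mu$.

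This applies to $s_0=i/\sqrt D$. For $D=3,7$ it also applies to the inequivalent point $\frac12+\frac i{2\sqrt D}$, which is elliptic of order 3 when $D=3$. The valence formula now gives

$$\frac{(3\mu+J)(D+1)}6\ge2f(y)+\theta\mu,$$

with $\theta=1,\frac43,2$ for $D=2,3,7$. These are the stated inequalities. ∎

We also need upper bounds for $J(y)$. Let $y,y_1,y_2\in M$ be linearly independent. Then $R_y(s_1y_1+s_2y_2)$ is a Laurent polynomial in $X_i=\mathbf e(s_i)$, with exponents $\langle T,y_i\rangle$ and multiplicity $J(y)$ at $(1,1)$. The multiplicity of a polynomial is at most its degree. Hence, if $y_1+y_2+y_3=ky$,

$$J(y)\le kf(y)-\sum_{i=1}^3\min_{T\in S_y}\langle T,y_i\rangle.\tag{1.2}$$

Let $w_i$ be the difference between the largest and the smallest value of $\langle T,y_i\rangle$ on $S_y$. For the same reason,

$$J(y)\le w_1+w_2.\tag{1.3}$$

If $y_1+y_2\equiv y\bmod2M$, the polynomial has the same multiplicity at $(-1,-1)$. Intersecting with a general curve of bidegree $(1,1)$ through both points then gives

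$$2J(y)\le w_1+w_2.\tag{1.4}$$

**Lemma 1.3.**

1. *For $t=239$ we have $f(7,2,137)\ge m+\mu$.*
2. *For $t=281$ we have $f(9,1,32)\ge2m+\mu$.*
3. *Let $t=158$ and let $F$ be an eigenform of $V_{79}$. Then $f(8,3,178)\ge f(5,2,127)\ge m+\mu$.*

*Proof.* 1. The vector $y=(7,2,137)$ has $Q(y)=3$, and

$$4y=y_\infty+(10,3,215)+(18,5,332).$$

The second summand has $Q=-1$ and product 7 with $y$. The third has $Q=1$. Lemmas 1.1 and 1.2 and (1.2) give $3f(y)-\mu\le4f(y)-m-2\mu$.

2. The vector $y=(9,1,32)$ has $Q(y)=7$, and

$$2y=y_\infty+(10,1,28)+(8,1,35).$$

The last two summands have $Q=-1$ and products 10 and 9 with $y$. Hence $\frac32(f(y)-\mu)\le2f(y)-m-2\mu$.

3. Put $y=(8,3,178)$, $y'=(5,2,127)$ and $y''=(3,1,53)$. Their values of $Q$ are $2,3,1$, and $y'+y''=y+2y_\infty$. Write $f=f(y)$ and $f'=f(y')$.

The matrix $79^{-1/2}\left(\begin{smallmatrix}237&-632\\89&-237\end{smallmatrix}\right)$ has the form (1.1), so it preserves the support of $F$. It maps $y'$ to $5y-y'$ and $y''$ to $5y-y''$. Therefore (1.4) at $y$ gives

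$$2(4f-\mu)\le(5f-2f')+(5f-2\mu),$$

that is, $f'\le f$.

Next apply (1.3) at $y'$, with the directions $y$ and $y_\infty$. The vector $3y'-y=(7,3,203)$ has $Q=-1$ and product 8 with $y'$. The vector $5y'-3y_\infty=(25,10,632)$ has $Q=0$. Hence

$$3f'-\mu\le(3f'-\mu-f)+\Big(\frac{5f'-\mu}3-m\Big).$$

Together with $f'\le f$, this gives $2f'\ge3m+\mu\ge2m+2\mu$. ∎

## § 2. Theta blocks and torsion sections

Let $\phi=\sum c(n,r)q^n\zeta^r\ne0$ be a weakly holomorphic Jacobi form of index $s$, possibly with a multiplier. Here $q=\mathbf e(\tau)$ and $\zeta=\mathbf e(z)$. Its *order function* is

$$\operatorname{ord}(\phi,x)=\min\{n+rx+sx^2\mid c(n,r)\ne0\}.$$

This function is continuous, even, of period 1, and additive under products [GSZ, § 2]. By definition $\operatorname{ord}(\phi,x)-sx^2$ is concave and piecewise linear. For the odd Jacobi theta function one has $\operatorname{ord}(\vartheta,x)=\frac12(\{x\}-\frac12)^2$.

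Put $\vartheta_d=\vartheta(\tau,dz)$. We fix a theta block

$$\Theta=\eta^{-15}\prod_{j=1}^{21}\vartheta_{d_j},\qquad1\le d_j\le12,\qquad\sum d_j^2=2t.$$

It has weight 3, index $t$ and trivial character. For a reduced fraction $a/c$, let $r_j\in[0,c)$ be the residue of $ad_j$ modulo $c$. Then

$$E(a/c):=c^2\operatorname{ord}(\Theta,a/c)=2c^2-\frac12\sum_jr_j(c-r_j).\tag{2.1}$$

The exponents of $\Theta$ are integers, so $E(a/c)\equiv ta^2\bmod c$.

From now on $F$ is a $\mu$-canonical eigenform of $\Gamma_t^*/\Gamma_t^+$, and $\phi$ is its first non-zero Fourier–Jacobi coefficient. This has weight $3\mu$ and index $tm$. Put

$$\varepsilon=m-\mu\ge0,\qquad\psi=\phi/\Theta^m,\qquad h(x)=\operatorname{ord}(\phi,x)-m\operatorname{ord}(\Theta,x).$$

Then $\psi$ is a meromorphic Jacobi form of weight $-3\varepsilon$ and index 0. We want to prove that $\varepsilon=0$ and that $\psi$ is constant.

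**Definition.** A reduced fraction $a/c$ is *good* if $h(a/c)\ge-\varepsilon/c$.

**Lemma 2.1.** *If $E(a/c)\le c+1$, then $a/c$ is good. The same holds in the four cases*

$$(t,\ a/c,\ E)=(158,\tfrac25,7),\quad(158,\tfrac38,14),\quad(239,\tfrac27,11),\quad(281,\tfrac19,20).$$

*Proof.* For every $y=(c,a,b)\in M$,

$$c^2\operatorname{ord}(\phi,a/c)=c\min_{T\in S_{y_\infty}}\langle T,y\rangle-Q(y)\,m.$$

We must show that this is at least $Em-c\varepsilon$. If $E\le c+1$, choose $b$ with $Q(y)=c-E\ge-1$. The minimum is then at least $\mu$ by Lemma 1.1, which gives the bound. In the four other cases, use the vectors of Lemma 1.3. ∎

Let $P_c$ be the set of points $(x,x')$ of exact order $c$ in $(\mathbb R/\mathbb Z)^2$, and let $n_c=|P_c|$. Let $\nu_c$ be the image of the counting measure of $P_c$ under the first projection. It has mass $b\,\varphi(c/b)$ at each fraction with denominator $b\mid c$.

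The group $\operatorname{SL}_2(\mathbb Z)$ is transitive on $P_c$. So $\psi$ has the same order $i_c\in\mathbb Z$ along all the sections $z=x\tau+x'$ with $(x,x')\in P_c$. We call $c$ *free* if it divides no $d_j$. For free $c$ we have $i_c\ge0$.

**Lemma 2.2.**

1. *$-h''\ge\sum_{c\le13}i_c\nu_c$ as measures on $\mathbb R/\mathbb Z$.*
2. *$\int h\,d\nu_c\le n_c(i_c-3\varepsilon)/12$ for every $c$.*

*Proof.* 1. Define $\Theta_c$ by $\vartheta_d=\prod_{c\mid d}\Theta_c$. It has index $n_c/2$ and simple zeros exactly on the sections of order $c$. The formula for $\operatorname{ord}(\vartheta,x)$ gives $\operatorname{ord}(\Theta_c,\cdot)''=n_c\,dx-\nu_c$.

Removing from $\phi$ its zeros on the sections of order at most 13, we obtain

$$\psi=\phi_0\prod_{c\le13}\Theta_c^{\,i_c}$$

with $\phi_0$ weakly holomorphic, of some index $s_0$. The indices of the factors add up to zero, and $\operatorname{ord}(\phi_0,x)-s_0x^2$ is concave. This proves the claim.

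2. For $P=(x,x')\in P_c$ write

$$\psi(\tau,x\tau+x'+w)=g_P(\tau)\,w^{i_c}+\cdots.$$

Every Taylor coefficient of $\phi$ along this section has $q$-order at least $\operatorname{ord}(\phi,x)-tmx^2$. By the product formula for $\vartheta$, the first non-zero Taylor coefficient of $\Theta$ has no zeros in $\mathbb H_1$, and its $q$-order is exactly $\operatorname{ord}(\Theta,x)-tx^2$. Hence $g_P$ is holomorphic on $\mathbb H_1$, with $q$-order at least $h(x)$.

The product $\prod_Pg_P$ is non-zero and has weight $n_c(i_c-3\varepsilon)$ for $\operatorname{SL}_2(\mathbb Z)$. Now apply the valence formula. ∎

Let $\mathcal F\subset\mathbb R/\mathbb Z$ consist of the fractions with denominator at most 13. Suppose we are given $\Omega\subset\mathcal F\cap(0,\frac12)$ such that every point of $\mathcal N=\mathcal F\setminus\pm\Omega$ is good. The intervals between consecutive points of $\mathcal N$ will be called *gaps*.

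If $x=a/c\in\Omega$ lies in the gap $(a'/c',a''/c'')$, define $u(x)$, $v(x)$ and $\delta(x)$ by

$$(c,a)=u\,(c',a')+v\,(c'',a''),\qquad\delta=a''c'-a'c''.$$

**Proposition 2.3.** *For every $c\le13$ there is an inequality*

$$k_c\,\varepsilon+\sum_{d\le13}B_{cd}\,i_d\le\frac{n_c}{24}\,i_c\tag{$I_c$}$$

*with all $B_{cd}\ge0$. If $\nu_c$ or $\nu_d$ is supported in $\mathcal N$, then $B_{cd}=0$. If no denominator in $\Omega$ is a proper divisor of $c$ or of $d$, then*

$$B_{cd}=\sum_{x,x'}\delta(x)\,v(\min(x,x'))\,u(\max(x,x')),\qquad k_c=k_c^0-\sum_x\big(u(x)+v(x)-1\big).$$

*Here $x,x'\in\Omega$ have denominators $c,d$, and in the first sum they lie in the same gap. The constant is $k_c^0=\frac{n_c}8-\frac12\sum_{b\mid c}\varphi(b)\varphi(c/b)$.*

*Proof.* Let $\lambda$ be the continuous function which is linear on the gaps and equals $1/c$ at $a/c\in\mathcal N$. Let $G\ge0$ be the symmetric Green function of the gaps. Thus

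$$G(x,x')=\frac{(x-\alpha)(\beta-x')}{\beta-\alpha}$$

for $x\le x'$ in one gap $(\alpha,\beta)$, and $G=0$ unless both points lie in one gap. By Lemma 2.2(1) and the goodness of $\mathcal N$,

$$h(x)\ge-\varepsilon\lambda(x)+\sum_{d\le13}i_d\int G(x,x')\,d\nu_d(x').$$

Integrate against $\nu_c$ and use Lemma 2.2(2). This gives $(I_c)$ with

$$B_{cd}=\frac12\iint G\,d\nu_c\,d\nu_d,\qquad k_c=\frac{n_c}8-\frac12\int\lambda\,d\nu_c.$$

For $x\le x'$ in one gap, with denominators $c$ and $d$, we have $cd\,G(x,x')=\delta(x)v(x)u(x')$ and $c\lambda(x)=u(x)+v(x)$. The symmetry $x\mapsto-x$ cancels the factors $\frac12$, and the formulas follow. ∎

We need the following values.

| $c$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|
| $n_c/24$ | 1 | 2 | 2 | 3 | 3 | 5 | 4 | 7 |
| $k_c^0$ | −1 | 0 | 0 | 1 | 1 | 5 | 2 | 9 |

Since $B_{cd}\ge0$, a term $B_{cd}\,i_d$ with $d$ free may be decreased or dropped in $(I_c)$.

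## § 3. The Calabi–Yau threefolds and their cohomology

**Theorem 3.1.** *Each of the eighteen threefolds in (A) and (B) has all plurigenera equal to 1, and is birational over $\mathbb Q$ to a Calabi–Yau threefold.*

For a weight 3 eigenform $G$ which is not a lift, let $\rho_{G,\ell}$ be its four-dimensional spinor Galois representation ([La], [W]).

**Corollary 3.2.** *Let $G$ be a weight 3 newform of level $N$ in (B) which is not a Gritsenko lift, or a generator of $S_3(\Gamma_t^*)$ with $t$ in (A). Let $X$ be any resolution over $\mathbb Q$ of the corresponding Calabi–Yau threefold. Then for all sufficiently large $\ell$, the representation $\rho_{G,\ell}$ is an irreducible subquotient of $H^3(X_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)$.*

The theorem rests on two lemmas. In both, $t$ is a number in (A) or twice a number in (B).

**Lemma 3.3.** *Let $\Theta$ be the theta block in Table 1. Every $\mu$-canonical eigenform of $\Gamma_t^*/\Gamma_t^+$ has $m=\mu$, and its leading Fourier–Jacobi coefficient is a constant multiple of $\Theta^\mu$.*

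**Table 1.** The numbers $d_j$, with multiplicities as exponents.

| $t$ | $d_j$ | $t$ | $d_j$ |
|---|---|---|---|
| 122 | $1^5,2^5,3^4,4^3,5^2,6,7$ | 167 | $1^4,2^5,3^3,4^3,5^2,6^2,7,8$ |
| 138 | $1^5,2^4,3^4,4^3,5^2,6^2,7$ | 173 | $1^4,2^4,3^3,4^4,5^2,6^2,7,8$ |
| 146 | $1^5,2^4,3^3,4^3,5^3,6^2,7$ | 197 | $1^4,2^4,3^3,4^3,5^2,6^2,7,8^2$ |
| 152 | $1^5,2^4,3^4,4^3,5^2,6,7,8$ | 213 | $1^3,2^4,3^3,4^4,5^2,6^2,7,8,9$ |
| 158 | $1^4,2^5,3^4,4^2,5^3,6,7,8$ | 223 | $1^3,2^4,3^3,4^3,5^2,6^3,7,8,9$ |
| 164 | $1^4,2^4,3^4,4^3,5^3,6,7,8$ | 239 | $1^3,2^4,3^3,4^3,5^2,6^2,7^2,8,10$ |
| 170 | $1^5,2^4,3^4,4^3,5^2,6,7,10$ | 271 | $1^3,2^3,3^3,4^3,5^2,6^3,7,8,9,10$ |
| 174 | $1^4,2^4,3^4,4^2,5^3,6^2,7,8$ | 277 | $1^3,2^4,3^3,4^3,5^2,6^2,7,8,9,12$ |
| 178 | $1^4,2^4,3^4,4^3,5^2,6^2,7,9$ | 281 | $1^4,2^3,3^2,4^3,5^2,6^2,7,8^2,9,10$ |

Except for $t=281$, these are specializations of the theta blocks of the root systems $A_6$ and $A_1+D_5$ (see [GSZ], [GW]).

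*Proof.* We have $E(0)=2$. Table 2 lists the other values of (2.1). For each denominator $c$, the entries correspond to the reduced fractions $a/c\le\frac12$ in increasing order.

**Table 2.** The values $E(a/c)$.

| $t$ | $c=2,3,4$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|
| 122 | 2, 2, 2 | 2, 3 | 2 | 3, 5, 6 | 2, 2 | 5, 2, 8 | **12**, 8 | **23**, 4, 9, 5, **14** | **38**, **14** | **57**, 7, 6, **15**, 8, **24** |
| 138 | 2, 3, 2 | 3, 2 | 6 | 5, 6, 3 | 2, 2 | 3, 3, 3 | 8, **12** | **17**, **13**, 10, 8, 7 | **30**, 6 | **47**, **19**, 7, **24**, 5, **15** |
| 146 | 2, 2, 2 | 6, 4 | **8** | 6, 3, 5 | 2, 2 | 2, 8, 5 | 6, 4 | **14**, **23**, 5, 4, 9 | **26**, **14** | **42**, **25**, **14**, 9, **10**, **17** |
| 152 | 2, 2, 4 | 2, 3 | 2 | 5, 6, 3 | 8, 8 | 8, 5, 2 | **12**, 8 | **20**, 3, **15**, 12, 5 | **32**, 8 | **48**, 10, **16**, 14, **17**, **12** |
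| 158 | 2, 2, 2 | 3, 7† | 2 | 4, 2, 8 | 6, 14† | 5, 2, 8 | 8, 2 | **15**, 5, 3, **20**, 12 | **26**, **26** | **41**, **8**, **5**, 6, **37**, **20** |
| 164 | 2, 2, 4 | 4, 6 | 2 | 3, 5, 6 | 4, **12** | 2, 8, 5 | 4, 6 | 10, 7, **13**, **17**, 8 | **20**, **20** | **34**, **6**, **20**, 11, **31**, **15** |
| 170 | 2, 2, 2 | 5, 5 | 2 | 2, 8, 4 | 2, 2 | 8, 5, 2 | **20**, **20** | **27**, 9, 12, 3, 4 | **38**, **14** | **53**, 4, 9, **29**, 12, 10 |
| 174 | 2, 3, 2 | 4, 6 | 6 | 6, 3, 5 | 6, **14** | 3, 3, 3 | 4, 6 | 9, **14**, 4, **23**, 5 | **18**, **18** | **31**, **20**, 6, **15**, **34**, **11** |
| 178 | 2, 4, 2 | 3, 2 | 4 | 3, 5, 6 | 2, 2 | 7, 10, **13** | 8, **12** | **13**, 8, 7, 10, **17** | **22**, 10 | **35**, 10, **16**, **27**, 4, **25** |
| 167 | 3, 2, 3 | 2, 3 | 5 | 6, 3, 5 | 7, 7 | 5, 2, 8 | 7, 3 | **13**, 8, 7, 10, **17** | **23**, 11 | **37**, **18**, 8, 7, **15**, **32** |
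| 173 | 3, 2, 5 | 3, 2 | 5 | 5, 6, 3 | 5, 5 | 2, 8, 5 | 3, 7 | 8, 10, **17**, 7, **13** | **17**, 5 | **30**, **16**, **23**, 12, **9**, **27** |
| 197 | 3, 2, 5 | 2, 3 | 5 | 8, 4, 2 | **13**, **13** | 8, 5, 2 | 7, 3 | 10, 7, **13**, **17**, 8 | **17**, 5 | **28**, **21**, **18**, 6, **24**, **20** |
| 213 | 3, 3, 5 | 3, 2 | 3 | 3, 5, 6 | 5, 5 | 6, **15**, **15** | 3, 7 | 4, 5, **14**, 9, **23** | 9, 9 | **18**, 7, **32**, **15**, 8, **37** |
| 223 | 3, 4, 3 | 3, 2 | 7 | 6, 3, 5 | 7, 7 | 7, 10, **13** | 3, 7 | 3, 12, 5, **15**, **20** | 7, 7 | **15**, **21**, **18**, **19**, 11, **33** |
| 239 | 3, 2, 3 | 4, 6 | 5 | 8, 11†, **9** | 7, 7 | 5, 2, 8 | 9, **21** | 8, 10, **17**, 7, **13** | 11, **23** | **18**, **20**, 6, **28**, **21**, **24** |
| 271 | 3, 4, 3 | 6, 4 | 7 | 5, 6, 3 | 7, 7 | 10, **13**, 7 | 11, **19** | 7, **17**, 8, **13**, 10 | 7, 7 | 11, **18**, **21**, **33**, **15**, **19** |
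| 277 | 3, 4, 5 | 2, 3 | 7 | 4, 2, 8 | 5, 5 | 7, 10, **13** | 7, 3 | **13**, 8, 7, 10, **17** | **25**, **25** | **30**, **16**, **23**, 12, 9, **27** |
| 281 | 3, 2, 5 | 6, 4 | 5 | 8, 4, 2 | **17**, 9 | 20†, **17**, 5 | **21**, 9 | **17**, **13**, 10, 8, 7 | **17**, 5 | **21**, **19**, **33**, 11, **18**, **15** |

Let $\Omega$ consist of the fractions with bold entries. A few good fractions are included to simplify the inequalities. Every other entry is at most $c+1$ or is one of the four cases of Lemma 2.1, marked †. So Proposition 2.3 applies.

Take $t=167$ as an example. The points of $\Omega$ with denominator 13 are $\frac1{13},\frac2{13},\frac5{13},\frac6{13}$. They lie in the gaps

$$(0,\tfrac1{10}),\qquad(\tfrac17,\tfrac16),\qquad(\tfrac38,\tfrac25),\qquad(\tfrac49,\tfrac12),$$

with $\delta=1$ and $(u,v)=(3,1),(1,1),(1,1),(1,2)$. Hence $B_{13,13}=7$ and $k_{13}=9-7=2$. The terms in $i_{13}$ cancel. The remaining terms involve only the free indices 11 and 12. Thus $(I_{13})$ gives $2\varepsilon\le0$.

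The same computation gives Table 3. Only non-negative terms with a free index have been dropped. In the middle column, the inequality with $i_c$ on the left is $(I_c)$.

**Table 3.**

| $t$ | $(I_c)$, $c<13$ | $(I_{13})$ |
|---|---|---|
| 122, 138, 152, 158, 167, 173 | | $2\varepsilon\le0$ |
| 146 | $i_6\ge-2\varepsilon$ | $2\varepsilon+\frac12i_6\le0$ |
| 164, 174 | $i_8\ge-\varepsilon$ | $2\varepsilon+i_8\le0$ |
| 170 | $i_{10}\ge2i_{13}-\varepsilon$ | $3\varepsilon+2i_{10}\le i_{13}$ |
| 178 | $i_9\ge0$; $2i_{11}\ge2\varepsilon+i_9$ | $i_9+3i_{11}\le0$ |
| 197 | $i_8\ge-2\varepsilon$; $3i_{12}\ge\varepsilon$ | $2\varepsilon+i_8+i_{12}\le0$ |
| 213 | $i_9\ge i_{11}-\varepsilon$; $2i_{11}\ge2\varepsilon+i_9$ | $2\varepsilon+2i_9+2i_{11}\le0$ |
| 223 | $i_9\ge0$ | $2\varepsilon+i_9\le0$ |
| 239 | $i_7\ge0$; $i_{10}\ge0$ | $2\varepsilon+i_{10}\le0$ |
| 271 | $i_9\ge0$; $i_{10}\ge0$ | $2\varepsilon+i_9+i_{10}\le0$ |
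| 277 | $i_9\ge0$; $i_{12}\ge i_{11}-\varepsilon$; $2i_{11}\ge2\varepsilon+i_9+i_{12}$ | $\varepsilon+i_9+2i_{12}\le0$ |
| 281 | $i_8,i_9,i_{10}\ge0$; $2i_{11}\ge2\varepsilon+i_{10}$ | $i_9+i_{10}+2i_{11}\le0$ |

For $t=178,213,277,281$, the middle column first gives $i_{11}\ge\varepsilon$. For $t=170$, substitution gives $\varepsilon+3i_{13}\le0$. In every row, the last column then forces $\varepsilon=0$.

Once $\varepsilon=0$, all the $i_c$ are non-negative. If $\nu_c$ is supported in $\mathcal N$, this is $(I_c)$. Every other $c\le13$ is free or occurs in the middle column. So $\psi$ has no poles. Being elliptic in $z$, it depends only on $\tau$. It has weight 0 and order $h(0)\ge0$ at infinity, and is therefore constant. ∎

**Lemma 3.4.** *$S_3(\Gamma_t^+)\ne0$.*

*Proof.* By [I], for a prime $p$ the space $S_3(\Gamma_p^+)$ vanishes exactly when $p\le163$ or $p=179,181,191,193,199,211,229,241$. This covers the primes in (A).

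By [GW, Theorem 2.1], there is a non-zero weight 3 form for $\Gamma_t^+$ whenever $2t=\sum_{i<j}(x_i-x_j)^2$ for seven distinct integers $x_i$. It is a cusp form if $t$ is square free. The sets $\{0,2,4,5,6,8,9\}$ and $\{0,1,2,3,4,5,8\}$ give $t=213$ and $t=152$.

For $t=152$ we have $\gcd(c,t/c)\le2$ for all $c\mid t$. Hence every singular exponent $T$ is fixed by a matrix (1.1) with $d=1$ and determinant $-1$. In odd weight this forces $A(T)=0$, so this form is also a cusp form (see [GW, § 2]).

In the remaining cases $t=2N$ with $N$ square free. By the computations of [RT], [ALRTV], which are unconditional at such levels, there is a weight 3 newform $G$ of level $N$ which is not a lift. Its local component at 2 is generic ([S1], [S2]). By [RS, Theorem 7.5.6], its images $\theta G$ and $\theta'G$ under the two level raising operators at 2 are linearly independent. The Atkin–Lehner involution at 2 exchanges them up to sign, and the involutions at odd primes act on both by the same scalars. So one of $\theta G\pm\theta'G$ is invariant under $V_{2N}$. ∎

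*Proof of Theorem 3.1.* By Lemma 3.3, each eigenspace of $\Gamma_t^*/\Gamma_t^+$ on the $\mu$-canonical forms has dimension at most 1. Indeed, in a larger eigenspace some non-zero combination would have $m>\mu$. So the plurigenera of $\mathcal A_t^+$ are bounded.

The cusp form $F$ of Lemma 3.4 defines a canonical form on every smooth projective model, by Freitag's extension theorem [Fr]. Hence $\kappa(\mathcal A_t^+)=0$, and all plurigenera equal 1.

The only composite number in (A) is 213. There we must show that $F$ is invariant under $V_{71}$, which acts on it by a sign. The matrix $71^{-1/2}\left(\begin{smallmatrix}71&-213\\24&-71\end{smallmatrix}\right)$ has determinant 1 and exchanges the exponents $(19,-127,1)$ and $(29,-157,1)$. By the product formula, the terms of $\Theta$ with minimal $3n+r$ are

$$\pm q^{19}\zeta^{-127}(1-\xi)^3(1-\xi^2)^2(1-\xi^3),\qquad\xi=q\zeta^{-3}.$$

Thus the two coefficients are equal and non-zero, and the sign is $+1$. So $\mathcal A_{213}^*$ also has all plurigenera equal to 1.

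A holomorphic 1-form on a smooth projective model pulls back to $dg$ on $\mathbb H_2$. The homomorphism $\gamma\mapsto g\circ\gamma-g$ from $\Gamma_t$ to $\mathbb C$ vanishes by Kazhdan's property (T). Then $g$ is constant by Koecher's principle. So the irregularity is zero.

The minimal model program, run over $\mathbb Q$, gives a terminal model $Y$ with $K_Y$ nef [KM]. By abundance [Ka], $K_Y$ is torsion. It has a non-zero section, so $K_Y\sim0$. Finally $H^1(\mathcal O_Y)=0$, and $H^2(\mathcal O_Y)=0$ by Serre duality. ∎

*Proof of Corollary 3.2.* Let $\mathcal A$ be the modular threefold in question, and let $\pi$ be the automorphic representation of $G$. In case (A), $G$ is an eigenform because it spans $S_3(\Gamma_t^*)$. It is not a lift, since $V_t$ acts by $-1$ on lifts of weight 3. In case (B), the last paragraph of the proof of Lemma 3.4 applies to $G$. So in both cases $\pi$ is neither CAP nor endoscopic ([S1], [S2]), and it has a non-zero vector at the level of $\mathcal A$.

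By [La] and [W], $\rho_{G,\ell}$ then occurs in the image of $H^3_c(\mathcal A)\to H^3(\mathcal A)$. For large $\ell$ it has Hodge–Tate weights $0,1,2,3$ and is irreducible [Ra]. Since $\mathcal A$ has only quotient singularities, this image is a subquotient of $H^3(X_0)$, where $X_0$ is a resolution of a compactification of $\mathcal A$.

By weak factorization, $H^3(X)$ and $H^3(X_0)$ differ only by summands $H^1(\Sigma)(-1)$ for curves $\Sigma$. These have Hodge–Tate weights 1 and 2 only. Hence $\rho_{G,\ell}$ occurs in $H^3(X)$. ∎

*Remarks.* 1. We do not claim that the minimal models are smooth, or that $\rho_{G,\ell}$ is all of $H^3(X)$.

2. The lists (A) and (B) are not claimed to be complete. For instance, the inequalities above do not decide whether $\mathcal A_{233}^*$ and $\mathcal A_{251}^*$ have Calabi–Yau models.
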